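# Stable Patterns of Occupational Segregation in Job Contact Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buhai and van der Leij (2023) show that homophily in job referrals segregates two equally large social groups across two occupations. We determine exactly which patterns of employment can be stable in their model with $m$ groups of arbitrary sizes and $K$ occupations. A pattern can be stable if and only if each part of it that involves $m'$ groups and $K'$ occupations has at most $m'+2K'-2$ occupied cells. If the elasticity of employment with respect to contacts is at most one, no two groups share more than one occupation. This threshold is sharp: above it, perfect integration can be stable and the only equilibrium. Under a second condition, which the original calibration satisfies, the stable patterns are exactly the forests. We also give conditions for stable equilibria to exist and for the first best to be segregated.

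## 1. Introduction

Workers hear about jobs from their contacts, who tend to belong to their own social group. This alone can sort otherwise identical people into different careers. Buhai and van der Leij (2023), henceforth BL, establish the point for two equal groups and two occupations. Their Proposition 1 states that, under two assumptions on wages, there are exactly two stable equilibria, and that in each at least one group specializes fully. They leave unequal group sizes and additional occupations to future research.

In this paper we allow for both. The natural conjecture is that the graph linking each group to its occupations is a forest in every stable equilibrium. Along a cycle, groups could trade places without changing the size of any occupation, and homophily would reward all who move. But such a trade changes employment, and therefore wages. In BL this effect vanishes by symmetry. In general it does not, and the conjecture is false.

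We obtain the following results. First, we give a necessary and sufficient condition for a pattern to be stable in some economy, using neither of BL's two assumptions. It implies that the maximal number of occupied group–occupation cells is exactly $m+2K-2$, against $m+K-1$ for a forest.

We next identify when the conjecture is right. A bound on the variation of the employment probability prevents two groups from sharing two occupations. The same bound on its logarithmic derivative excludes all cycles. Neither bound can be enlarged, and concavity of the employment probability does not exclude long cycles.

We finally turn to existence and welfare. Stable equilibria can fail to exist. We give sufficient conditions for two occupations and any number of groups, with BL's Proposition 1 as a special case, and for any number of occupations when homophily is weak. Under a curvature condition, first best patterns are forests.

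Our analysis is related to the segregation models of Bénabou (1993) and Mailath, Samuelson and Shaked (2000). Okafor (2020) and Bolte, Immorlica and Jackson (2020) study inequality created by referrals between two groups. Chen et al. (2020) study a two-sector Roy model with composition preferences, and Volpe (2026) studies stability in binary choice with many types. We know of no earlier characterization of stable patterns in the BL model.

Two ideas come from other fields. The dimension count behind our necessary condition is in the spirit of competitive exclusion in ecology (Levin 1970). The condition itself defines the 2-plane matroid of Whiteley (1989), and Lemma 1 below is his theorem.

Section 2 gives the empirical background and Section 3 the model. Section 4 presents the equilibrium results, Section 5 treats welfare, and Section 6 concludes.

## 2. Empirical background

BL survey the evidence that personal contacts account for a large share of hires (Granovetter 1995) and that contacts are homophilous (McPherson, Smith-Lovin and Cook 2001). Two further facts motivate our extension. Segregation is observed across many occupations at once. It also appears among groups defined jointly by sex, race and ethnicity (Padavic and Reskin 2002), and these groups differ widely in size. A theory of segregation should therefore say which cells of a large table of groups and occupations can be occupied.

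## 3. A model with many groups and occupations

### 3.1 Education choices and equilibrium concept

A unit mass of workers is divided into $m\ge2$ groups of sizes $n_g>0$. Each worker trains for one of $K\ge2$ occupations. An *allocation* $x$ places mass $x_{gk}\ge0$ in *cell* $(g,k)$, with $\sum_kx_{gk}=n_g$. We consider allocations in which every occupation is filled, so that $X_k\equiv\sum_gx_{gk}>0$.

The *pattern* of $x$ is the set of cells with $x_{gk}>0$, viewed as a bipartite graph on groups and occupations. It is a *forest* if it has no cycle. A group is *mixed* if it occupies more than one cell.

Payoffs $\Pi_{gk}(x)$ are specified below. An allocation is an *equilibrium* if $\Pi_{gk}=\pi_g\equiv\max_l\Pi_{gl}$ in every occupied cell. A *move* from an equilibrium is an array $v\ne0$ such that $\sum_kv_{gk}=0$ for each $g$, $v_{gk}\ge0$ where $x_{gk}=0$, and $v_{gk}=0$ where $\Pi_{gk}<\pi_g$. A dot denotes the derivative in direction $v$. Put

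$$R_g(v)=\sum_kv_{gk}\dot\Pi_{gk}.$$

The equilibrium is *stable* if every move has $R_g(v)<0$ for some $g$. That is, some group wants to reverse its part of the move.

This is BL's concept. By Fiedler and Pták (1962), a square matrix $M$ has positive principal minors if and only if every $t\neq0$ has $t_i(Mt)_i>0$ for some $i$. With two equal groups and two occupations, our definition therefore reduces to BL's conditions on the diagonal and determinant of the Jacobian. Like theirs, it asks for more than convergence at one particular set of adjustment speeds.

An equilibrium is *strongly stable* if empty cells pay strictly less than $\pi_g$ and $\sum_gR_g(v)<0$ for every move. This is evolutionary stability in the regular form of Taylor (1979), and it implies stability.

### 3.2 Networks and job matching

Two workers with the same education are linked with probability $a\ge0$ if their groups differ, and with probability $b=a+\lambda\le1$ otherwise. Here $\lambda>0$ measures homophily, and $a$ is BL's $p+\kappa$. A worker in cell $(g,k)$ has a mass

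$$z_{gk}=aX_k+\lambda x_{gk}\in[aX_k,bX_k]$$

of useful contacts and is employed with probability $s_{gk}=s(z_{gk})$. The function $s:[0,1]\to(0,1)$ is continuously differentiable, with $s'>0$ on $(0,1]$. We write $\sigma=s'/s$.

### 3.3 Wages and payoffs

Employment in occupation $k$ is $L_k=\sum_gx_{gk}s_{gk}$. The production function $F$ is concave, twice continuously differentiable for positive inputs, and has constant returns. Its derivatives satisfy $F_k>0$ and $F_{kl}>0$ for $k\neq l$, so that $F_{kk}<0$. Utility $U$ is strictly concave, with $U(0)=0$ and continuous $U'>0$ on $(0,\infty)$. Wages and payoffs are

$$w_k=F_k(L),\qquad \Pi_{gk}=s_{gk}U(w_k).$$

An *economy* is a choice of $(n,a,\lambda,s,F,U)$. BL study $m=K=2$ with $n_1=n_2$.

## 4. Equilibrium results

All proofs are in the appendix.

### 4.1 Stable patterns

For a set $E$ of cells, let $m(E)$ and $K(E)$ be the numbers of groups and occupations that it meets. Our main result is the following.

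**Proposition 1.** *Let $E$ meet every group and every occupation. The following are equivalent.*

*(i) $E$ is the pattern of a stable equilibrium of some economy.*

*(ii) $E$ is the pattern of a strongly stable equilibrium of some economy with Cobb–Douglas production and $U(w)=\sqrt w$.*

*(iii) Every nonempty $E'\subseteq E$ satisfies*

$$|E'|\le m(E')+2K(E')-2.\tag{1}$$

*In particular, a stable equilibrium occupies at most $m+2K-2$ cells. This bound is attained for all $m$ and $K$.*

The intuition is that groups affect one another through two numbers per occupation, its size and its wage. If too many cells are occupied, workers can move without changing any size or any relative utility of wages. Only homophily then acts, and it reinforces the move. Hence at most $2(K-1)$ groups are mixed, however many groups there are. The converse says that the model imposes no other restriction.

### 4.2 Occupational segregation

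The economies constructed for Proposition 1 may have irregular employment functions. To rule these out, call a function $\varphi\ge 0$ *moderate* if

$$a\,\varphi(z')\le b\,\varphi(z)\quad\text{whenever } z,z'\in[aX,bX]\text{ for some }X\in(0,1].$$

This holds automatically if $a=0$. It also holds if the elasticity of $\varphi$ lies in $[-1,1]$. In particular, every concave $s$ is moderate.

**Proposition 2.**

*(i) If $s$ is moderate, then in every stable equilibrium any two groups share at most one occupation.*

*(ii) If $\sigma$ is moderate, then the pattern of every stable equilibrium is a forest.*

*(iii) For any $a$, $\lambda$ and $s$, every forest that meets all groups and occupations is the pattern of a stable equilibrium for suitable $n$, $F$ and $U$.*

With two genders and concave $s$, all occupations but at most one therefore employ a single gender, whatever the technology and the group sizes.

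BL calibrate $s(z)=(c_0+c_1z)/(1+c_0+c_1z)$ with $c_0=9.5$, $c_1a=4.75$ and $c_1b=19$. This $s$ is concave. Moreover, $\sigma$ is decreasing and

$$\frac{\sigma(aX)}{\sigma(bX)}=\frac{9.5+19X}{9.5+4.75X}\cdot\frac{10.5+19X}{10.5+4.75X}\le4=\frac ba .$$

For their network parameters the stable patterns are thus exactly the forests.

The next result shows that Proposition 2 is sharp. A *minority economy* has two groups of sizes $1-\varepsilon$ and $\varepsilon$, two occupations, $F=\sqrt{L_AL_B}$, and $U(w)=w^\gamma$ with $0<\gamma<1$. Under *perfect integration* each group divides equally between the occupations.

**Proposition 3.** *In (i) and (ii), fix any $a,\lambda>0$ with $b\le 1$, and put $q=b/a$.*

*(i) If $s(b/2)>q\,s(a/2)$ and $\sigma(b/2)>q\,\sigma(a/2)$, then perfect integration is a stable equilibrium of some minority economy with employment function $s$.*

*(ii) For every $\eta>1$ there is a minority economy with $zs'/s\le\eta$ in which perfect integration is stable and is the only equilibrium. There is another with $zs'/s\le\eta$ that has no stable equilibrium.*

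*(iii) There is an economy with concave $s$ and $m=K=6$ that has a stable equilibrium whose pattern contains a cycle.*

By (ii), neither the elasticity bound of one nor the factor $q$ in the condition on $s$ can be raised. The factor in the condition on $\sigma$ cannot be raised either. Given $q'>q$, let $\sigma$ take values in $[C,q'C]$, with $\sigma(a/2)=C$ and $\sigma(b/2)=q'C$. For large $C$, part (i) applies.

Integration is stable in these examples because minority workers gain little from additional contacts. When they crowd into an occupation, they raise the majority's employment there as well. The resulting fall in the wage drives them back.

### 4.3 Existence

Consider first two occupations, $A$ and $B$. Regard $\Delta_g=\log(\Pi_{gA}/\Pi_{gB})$ as a function of $(x_{1A},\dots,x_{mA})$. In BL's setting, the following assumptions are implied by theirs.

**Assumption 1.** $U(w_A)/U(w_B)$ tends to $\infty$ as $L_A/L_B\to0$, and to $0$ as $L_A/L_B\to\infty$.

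**Assumption 2.** $\partial\Delta_g/\partial x_{gA}<0$ for every group at every allocation.

**Proposition 4.** *Let $K=2$.*

*(i) Suppose all groups have the same size. Then every stable equilibrium has at most one mixed group. Under Assumptions 1 and 2 there is exactly one stable equilibrium up to relabeling the groups.*

*(ii) Let the sizes be arbitrary and let Assumptions 1 and 2 hold. Suppose that $s$ is moderate, and that either $m=2$ or $\sigma$ is moderate. Then a stable equilibrium exists, and each has at most one mixed group. If $m=2$, there are at most two.*

Part (i) with $m=2$ gives BL's two equilibria. Segregation in them is complete exactly when complete segregation is an equilibrium, which is BL's threshold condition.

With any number of occupations we obtain existence for weak homophily. When $\lambda=0$, all groups face a common payoff vector $\Pi^0(X)$.

**Proposition 5.** *Let $0<a<1$. Suppose that the positive occupation sizes $X^*$ equalize the components of $\Pi^0$, and that $V\cdot D\Pi^0(X^*)V<0$ for every $V\neq0$ with zero sum. Suppose also that no nonempty proper set of groups has the same total size as a set of occupations at $X^*$. Then for all small $\lambda>0$ there is a strongly stable equilibrium whose pattern is a tree.*

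## 5. Social welfare

Utilitarian welfare is $W=\sum_kL_kU(F_k(L))$. For two equal groups and two occupations, BL show that the first best is segregated if $s''>-4s'/\lambda$. The following counterpart holds for all sizes and all $m$ and $K$.

**Proposition 6.** *Suppose that $s$ is twice continuously differentiable and $0\le-zs''/s'\le8/5$ on $(0,1]$. Then the pattern of every allocation that locally maximizes $W$ is a forest. If $m=2$, it suffices that $0\le-zs''/s'<2$.*

BL's functional form has $-zs''/s'=2c_1z/(1+c_0+c_1z)<2$. With two groups the result therefore holds for all parameter values. Only contact levels up to $b$ enter the proof, and in their calibration the ratio is below $1.3$ on that range. There the result holds for any number of groups.

## 6. Conclusion

We have characterized the patterns that homophilous referrals can sustain. Stability always limits the number of occupied cells to $m+2K-2$. Segregation in the stronger sense of a forest depends on the shape of the employment function, a dependence that two equal groups in two occupations conceal.

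Two questions remain open. We have not listed the stable patterns for the class of concave employment functions when $m,K\ge3$. Nor have we found general conditions for existence with three or more occupations and strong homophily.

## Appendix: Proofs

Write $u_k=\log U(w_k)$ and $V_k=\sum_gv_{gk}$, so that $\dot z_{gk}=aV_k+\lambda v_{gk}$. Then

$$R_g(v)=\pi_g\sum_kv_{gk}\,(\sigma_{gk}\dot z_{gk}+\dot u_k).\tag{2}$$

We also use

$$\ell_{gk}\equiv\frac{\partial L_k}{\partial x_{gk}}=s_{gk}+\lambda x_{gk}s'_{gk}+aT_k,\qquad T_k=\sum_hx_{hk}s'_{hk}.$$

If each moving group $g$ shifts a mass $t_g$ between two given occupations, then $R_g=\pi_gt_g(Jt)_g$. Here $J$ is the Jacobian of the corresponding log payoff differences.

The proof of Proposition 1 uses the following lemma. We include a short proof, which borrows a differentiation device from Lovász and Yemini (1982).

**Lemma 1** (Whiteley 1989). *Suppose that every nonempty subset of $E$ satisfies (1). Then for all $\pi$ in an open dense subset of $\mathbb R^m$, the only $v\in\mathbb R^E$ with*

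$$\sum_kv_{gk}=0,\qquad\sum_gv_{gk}=0,\qquad\sum_g\pi_gv_{gk}=0\qquad\text{for all }g,k\tag{3}$$

*is $v=0$.*

*Proof.* The minors of (3) are polynomials in $\pi$. So if the claim fails, there is a minimal $E'\subseteq E$ that supports a nonzero solution for every $\pi$. On an open dense set of $\pi$, no proper subset of $E'$ supports one. There the solution on $E'$ is unique up to scale, has no zero entry, and can be chosen as a smooth function $v(\pi)$.

Fix such a $\pi$. A linear dependence among the $m(E')+2K(E')$ equations is a vector $(h,\xi,\eta)$ with $h_g+\xi_k+\pi_g\eta_k=0$ on $E'$. Differentiate (3) with respect to $\pi_g$ and add the equations with these weights. The derivatives of $v$ cancel, leaving $\sum_k\eta_kv_{gk}=0$. Thus $(\eta_kv_{gk})$ also solves (3), and uniqueness makes $\eta$ constant.

It follows that $\xi_k$ is the same in all cells of a given group. So $(\xi_kv_{gk})$ solves (3), and $\xi$ is constant too. Since $\xi$ and $\eta$ determine $h$, the dependences have dimension at most two. The rank of the system is $|E'|-1$, so $|E'|-1\ge m(E')+2K(E')-2$. This contradicts (1). ∎

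**PROPOSITION 1.** *Proof.* Clearly (ii) implies (i).

*(i) implies (iii).* Let $v$ be supported on $E'$. Zero row and column sums impose at most $m(E')+K(E')-1$ independent linear conditions. Requiring $\dot u_k$ to be equal across the occupations of $E'$ imposes at most $K(E')-1$ more. If (1) fails, some $v\ne0$ meets them all. By (2), $R_g(v)=\pi_g\lambda\sum_k\sigma_{gk}v_{gk}^2\ge0$ for every $g$, so the equilibrium is not stable.

*(iii) implies (ii).* Choose distinct $\pi_g\in(1,2)$ as in Lemma 1, and write $Y_k=\sum_g\pi_gv_{gk}$. There is $c>0$ such that

$$|Y|^2+|V|^2\ge c|v|^2\tag{4}$$

for all $v\in\mathbb R^E$ with zero row sums.

Set $x_{gk}=r_k\pi_g$ on $E$, with $r_k>0$ chosen so that $X_1<\dots<X_K$ and the total mass is one. This defines the group sizes. Take $a=1/2$, and take $\lambda$ so small that the intervals $[aX_k,bX_k]$ are disjoint. With $\theta_k=3^{k-K-1}$ and $0<\varepsilon\le1/4$, prescribe

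$$s(aX_k)=\theta_k,\qquad s(z_{gk})=\theta_k\pi_g,\qquad s'(z_{gk})=\varepsilon\theta_k(\pi_g-1)\qquad\text{for }(g,k)\in E.$$

The arguments are distinct, the values lie in $(0,1)$ and increase with the argument, and the slopes are positive. Hence a smooth $s$ with $s'>0$ fits these data.

Choose Cobb–Douglas exponents proportional to $L_k/\theta_k^2$, and scale $F$ so that $w_k=\theta_k^{-2}$. Group $g$ then earns $\pi_g>1$ in its cells of $E$ and $1$ elsewhere. So $x$ is an equilibrium in which empty cells are strictly worse.

Put $M_k=\sum_g\pi_gx_{gk}<2$. For any move,

$$\frac{\dot L_k}{L_k}=\frac{1}{M_k}\Big(Y_k+\varepsilon\sum_gx_{gk}(\pi_g-1)\dot z_{gk}\Big),\qquad\dot u_k=\frac12\Big(\frac{\dot F}F-\frac{\dot L_k}{L_k}\Big).$$

Since $\sum_kY_k=0$, equation (2) gives

$$\sum_gR_g=\frac\varepsilon2\sum_k(Y_k-V_k)V_k+\varepsilon\lambda\sum_{g,k}(\pi_g-1)v_{gk}^2-\frac12\sum_kY_k\frac{\dot L_k}{L_k}.$$

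For a constant $C$ independent of $\varepsilon$ and $\lambda$, this is at most

$$-\tfrac14|Y|^2-\tfrac\varepsilon2|V|^2+\varepsilon\lambda|v|^2+C\varepsilon|Y||v|.$$

Use $C\varepsilon|Y||v|\le\frac18|Y|^2+2C^2\varepsilon^2|v|^2$ and then (4). We obtain

$$\sum_gR_g\le-\varepsilon\,(c/2-\lambda-2C^2\varepsilon)\,|v|^2,$$

which is negative for small $\lambda$ and $\varepsilon$.

To attain the bound, let two groups occupy every occupation and each other group occupy one. This pattern satisfies (iii) and has $m+2K-2$ cells. ∎

The remaining proofs use a second lemma.

**Lemma 2.** *If groups shift from occupation $B$ to occupation $A$, then*

$$J_{gh}=(a+\lambda\mathbf 1_{g=h})\,d_g-c_h,\qquad d_g=\sigma_{gA}+\sigma_{gB},\qquad c_h=N_A\ell_{hA}+N_B\ell_{hB},$$

*with $N_A,N_B>0$. If $s$ is moderate, then $b\ell_{hk}\ge a\ell_{gk}$, strictly when $x_{hk}>0$. In that case $bc_h>ac_g$ whenever $h$ occupies $A$ or $B$.*

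*Proof.* Take $N_A=-\partial(u_A-u_B)/\partial L_A$ and $N_B=\partial(u_A-u_B)/\partial L_B$. Both are positive by the signs of the second derivatives of $F$, and the formula follows by differentiation. Dropping the index $k$,

$$b\ell_h-a\ell_g=(bs_h-as_g)+b\lambda x_hs_h'+a\lambda(T-x_gs_g').$$

Each term is nonnegative, and the second is positive if $x_h>0$. ∎

**PROPOSITION 2.** *Proof.* (i) Suppose that $g$ and $h$ share $A$ and $B$. Take $t_g=c_h$ and $t_h=-c_g$. By Lemma 2,

$$(Jt)_g=d_g(bc_h-ac_g)>0,\qquad(Jt)_h=-d_h(bc_g-ac_h)<0.$$

Hence $R_g,R_h>0$, while all other groups have $R=0$. The equilibrium is not stable.

(ii) Label a cycle so that group $i$ occupies occupations $i-1$ and $i$, with cyclic indices. Let $t_i$ shift group $i$ from $i-1$ to $i$. Wages cancel from the sum of the log payoff differences around the cycle. Therefore

$$\sum_iJ_{ij}=(b\sigma_{jj}-a\sigma_{j+1,j})+(b\sigma_{j,j-1}-a\sigma_{j-1,j-1})\ge0\quad\text{for every }j.$$

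If the equilibrium were stable, $-J$ would have positive principal minors, and so would its transpose. The Fiedler–Pták criterion, applied to the transpose and the vector of ones, would then give a negative column sum of $J$.

(iii) Root each tree at an occupation, and put $f_{gk}=\log[s(z_{gk})/s(aX_k)]$. Uniformly in $X_k$, this number tends to zero with $x_{gk}$, and is bounded away from zero when $x_{gk}$ is. List the cells from deepest to shallowest. Give the first at least half of the population, and let the later masses fall quickly enough. Then $f$ strictly increases along every path leaving a root.

Label each root $0$. Label every other vertex with the value of $f$ on the edge to its parent, minus the parent's label. By induction this label is positive and at most that value of $f$. So $f_{gk}=\alpha_g+\beta_k$ on the forest, with $\alpha_g>0$ and $\beta_k\ge0$.

Take $U=\sqrt w$ and a CES technology with elasticity of substitution $1/(2N)$. Choose its weights so that $U(w_k)=e^{-\beta_k}/s(aX_k)$. Occupied cells pay $e^{\alpha_g}>1$ and empty cells pay at most $1$, so we have an equilibrium.

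On a forest we can write $\ell_{gk}=\rho_g\tau_k$ with $\rho_g,\tau_k>0$. Also, $\dot u_k=-N\dot L_k/L_k$ up to a term common to all $k$. Thus

$$\sum_g\frac{\rho_g}{\pi_g}R_g\le C|v|^2-N\sum_k\frac{\dot L_k^2}{\tau_kL_k},$$

with $C$ independent of $N$. If $\dot L=0$, then $(\rho_gv_{gk})$ has zero row and column sums on a forest, so $v=0$. The right side is therefore negative definite for large $N$. ∎

**PROPOSITION 3.** *Proof.* (i) Perfect integration is an equilibrium by symmetry. Let $r=s(a/2)/s(b/2)$, and let $\eta$ and $e$ be the elasticities of $s$ at $b/2$ and $a/2$. The hypotheses say that $qr<1$ and $e<\eta/q^2$. By Lemma 2, as $\varepsilon\to0$,

$$\frac J4\to\begin{pmatrix}\eta-\gamma(1+\eta)&\eta/q-\gamma(r+\eta/q)\\ e-\gamma(1+\eta)&qe-\gamma(r+\eta/q)\end{pmatrix}.\tag{5}$$

Take $\gamma=\eta/(\eta+qr)$, so that $\eta/(1+\eta)<\gamma<1$. The limit is triangular with negative diagonal. Hence the equilibrium is stable for small $\varepsilon$.

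(ii) Define $s$ by $s(1)=1/2$ and a continuous elasticity function with values in $(0,\eta]$ for $z>0$. Let the elasticity be proportional to $z$ near zero, equal to some $e<\eta/q^2$ at $a/2$, and equal to $\eta$ on $[a/2+\delta,1]$. For small $\delta$, $r$ is close to $q^{-\eta}<1/q$, so (i) applies.

For uniqueness, note that $\Delta_g+\gamma\log(X_A/X_B)$ is bounded uniformly in $\varepsilon$. Equilibrium values of $X_A$ therefore stay away from $0$ and $1$. For small $\varepsilon$ the majority is thus mixed, and $\Delta_1=0$. In the limit,

$$\Delta_1=\phi(X_A)-\phi(1-X_A),\qquad\phi(X)=(1-\gamma)\log s(bX)-\gamma\log X.$$

The function $\phi$ is strictly decreasing because $(1-\gamma)\eta<\gamma$. So $X_A\to1/2$ along any sequence of equilibria.

Let $t$ be the shift from perfect integration to any equilibrium, and let $\bar J$ be the average Jacobian along it. Then $\bar J/4$ is close to (5), so $\bar J_{11}<0<\det\bar J$. Equilibrium requires $(\bar Jt)_1=0$ and $t_2(\bar Jt)_2\ge0$. The first condition gives $t_2(\bar Jt)_2=t_2^2\det\bar J/\bar J_{11}$. Hence $t=0$.

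For the second economy, take $e=\eta/q^2$ and $\gamma$ slightly below $\eta/(\eta+qr)$. In the limit (5), $J_{12}=J_{22}>0$ and $J_{21}<J_{11}<0$, so $\det J>0$. The uniqueness argument still applies. But the equilibrium is not stable, since $J_{22}>0$.

(iii) *The equilibrium.* Let $a=\lambda=1/2$. On an affine piece of $s$ with positive intercept, the elasticity $e$ has odds $e/(1-e)$ proportional to $z$. So for small $\varepsilon>0$ there is a positive, increasing, concave, piecewise affine $s<1$ with five kinks, at each of which the elasticity drops from $9/10$ to $\varepsilon$. Successive kinks have ratio $9(1-\varepsilon)/\varepsilon$. Write them as $3y_k/2$, with $y_5$ the smallest, and scale them so that $\sum_ky_k=1/4$.

Group 6 has size $1/2$ and is alone in occupation 6. For $k\le4$, occupation $k$ contains mass $y_k-\delta$ of group $k$ and $y_k+\delta$ of group $k+1$. Occupation 5 contains mass $y_5+\delta'$ of group 5 and $y_5-\delta'$ of group 1. Indices on this cycle are read modulo 5.

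For small $\delta>0$, continuity gives a $\delta'>0$, tending to zero with $\delta$, such that $\prod_{k\le5}s_{kk}/s_{k+1,k}=1$. Smooth each kink concavely, strictly between the two adjacent contact levels. The product condition lets us choose wages, with $U=\sqrt w$, so that each mixed group is indifferent and $\pi_1=\pi_6=1$. As $\delta\to0$, every $\pi_g$ tends to $1$, while payoffs in empty cells have limits below $1$. So this is an equilibrium, and only shifts along the cycle are moves.

*Stability.* Let $t_k$ shift group $k$ from $k-1$ to $k$, and consider the direction $\tau_k=(6/5)^{k-1}$, $k=1,\dots,5$. Let $e_k^+$ and $e_k^-$ be the limiting elasticities of groups $k$ and $k+1$ in occupation $k$. They equal $(9/10,\varepsilon)$ for $k\le4$ and $(\varepsilon,9/10)$ for $k=5$. Let $P_k$ be the value of $(J\tau)_k$ with wages held fixed. As $\delta\to0$,

$$\frac{\ell_{kk}}{\ell_{k+1,k}}\to\frac{3+2e_k^++e_k^-}{3+e_k^++2e_k^-},\qquad
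\sum_kP_k\to\sum_k\frac{e_k^+(2\tau_k-\tau_{k+1})+e_k^-(2\tau_{k+1}-\tau_k)}{3y_k}.$$

Now let $\varepsilon\to0$. The first limit tends to $16/13>6/5$ for $k\le4$, and to $13/16>(5/6)^4$ for $k=5$. The second, multiplied by $3y_5$, tends to $\frac9{10}(2-(6/5)^4)<0$. We can therefore fix $\varepsilon$ and $\delta$ so that the mean $\bar P$ of the $P_k$ is negative and

$$D_k\equiv\ell_{kk}\tau_k-\ell_{k+1,k}\tau_{k+1}>0\quad\text{for every }k.$$

Choose numbers $p_k$ with $p_k-p_{k-1}=P_k-\bar P$, and set $N_k=p_k/D_k$. Suppose for now that $\dot u_k=-N_k\dot L_k$. Then $(J\tau)_k=\bar P<0$. The only off-diagonal entries of $J$ that can be nonzero are $N_k\ell_{k+1,k}-a\sigma_{kk}$ and $N_k\ell_{kk}-a\sigma_{k+1,k}$. They are positive once a large constant is added to all $p_k$. For $t\ne0$, let $i$ maximize $|t_i|/\tau_i$. Then

$$t_i(Jt)_i\le(t_i^2/\tau_i)(J\tau)_i<0.$$

This gives stability, which persists under small changes in $J$.

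*The technology.* Let $F$ be a sum of two-input CES functions, one for each pair $k<l$, with gradient $(w_k,w_l)/5$ at the equilibrium. Their elasticities of substitution can deliver any values $F_{kl}>0$, and $F_{kk}=-\sum_{l\neq k}F_{kl}L_l/L_k$. Take $F_{k6}=N_kL_kU(w_k)/(L_6U'(w_k))$, and take the other cross derivatives small. Since $\dot L_6=0$, the relation $\dot u_k=-N_k\dot L_k$ holds as closely as required. ∎

**PROPOSITION 4.** *Proof.* We use two observations.

(a) If $x_{gA}\ge x_{hA}$ and $x_{gB}\le x_{hB}$, then $\Delta_g\ge\Delta_h$. The inequality is strict unless both masses agree.

(b) Under Assumption 2, an equilibrium with at most one indifferent group is stable. So is one whose indifferent groups have equal size and lie wholly in the same occupation. Indeed, these groups can move in only one direction, and all entries of their Jacobian are negative by Lemma 2.

By Assumption 1 we may set $\Delta_g=+\infty$ when everyone is in $B$, and $\Delta_g=-\infty$ when everyone is in $A$.

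(i) By (a), two mixed groups $g,h$ have the same split, so $c_g=c_h$. The move $t_g=1$, $t_h=-1$ then gives $R_g,R_h>0$, so the equilibrium is not stable.

Now move the groups from $B$ to $A$ one after another. Up to relabeling, this path contains every allocation with at most one mixed group. The moving group's $\Delta$ runs from $+\infty$ to $-\infty$. It strictly decreases along each leg and, by (a), jumps down between legs. By (a) again, a point of the path is an equilibrium exactly when this function vanishes there or has zero in its closed jump interval. There is exactly one such point, and it is stable by (b).

(ii) By Proposition 2(i), a stable equilibrium has at most one mixed group. Assumption 2 says that $bd_g<c_g$. With Lemma 2, it follows that every entry of $J$ is negative.

Order the groups so that $n_1\ge\dots\ge n_m$. Call $j\le m$ *admissible* if each of the groups $1,\dots,j-1$ can be placed wholly in one occupation so that $\Delta_m\ge0$ when the remaining groups are in $B$, and $\Delta_m\le0$ when they are in $A$. The index $1$ is admissible. Take the largest admissible $j$ and fix such a placement.

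If $j=m$, split group $m$ so that $\Delta_m=0$. By (a) and (b), this is a stable equilibrium.

If $j<m$, let $(y,\rho)$ denote the allocation with $x_{jA}=y$ and $x_{hA}=\rho n_h$ for $h>j$. Maximality of $j$ gives

$$\Delta_m(n_j,0)<0<\Delta_m(0,1).\tag{6}$$

Let $y(\rho)$ be the unique position at which group $j$ satisfies its equilibrium condition. It is nonincreasing in $\rho$.

Suppose that $\Delta_m(y(0),0)<0$. Then $y(0)>0$, so $\Delta_j\ge0$. By (a), groups wholly in $B$ have $\Delta_g\le\Delta_m<0$, and groups wholly in $A$ have $\Delta_g\ge\Delta_j$. This is an equilibrium, and it is stable by (b). The case $\Delta_m(y(1),1)>0$ is symmetric.

It remains to exclude

$$\Delta_m(y(0),0)\ge0\ge\Delta_m(y(1),1).\tag{7}$$

By (6), this would force $0<y(1)\le y(0)<n_j$. So $y(\rho)$ would be differentiable, with $\Delta_j=0$ throughout. Put $t_g=dx_{gA}/d\rho$, $V=\sum_gt_g$ and $\zeta_g=aV+\lambda t_g$. Then $t_j<0$, and

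$$d_j\zeta_j=c\cdot t,\qquad \frac{d\Delta_m}{d\rho}=d_m\zeta_m-d_j\zeta_j.$$

Lemma 2 gives $c\cdot t>c_j\zeta_j/b$. Since $bd_j<c_j$, it follows that $\zeta_j<0$. Hence $d\Delta_m/d\rho>0$ whenever $\zeta_m\ge0$. If instead $\zeta_m<0$, then $V<0$, and there are two cases.

- If $\sigma$ is moderate, then $\zeta_m>aV$ and $\zeta_j<bV$ give $d\Delta_m/d\rho>(ad_m-bd_j)V\ge0$.
- If $m=2$, Lemma 2 gives $c\cdot t<c_m\zeta_m/b$. So $d\Delta_m/d\rho>(d_m-c_m/b)\zeta_m>0$.

Thus $\Delta_m$ strictly increases along the curve, contradicting (7).

Finally, let $m=2$. As all entries of $J$ are negative, two distinct equilibria can be named so that $x_{1A}<x'_{1A}$ and $x_{2A}>x'_{2A}$. So at most one equilibrium has $x_{1A}=n_1$ or $x_{2A}=0$, and at most one has $x_{1A}=0$ or $x_{2A}=n_2$. Every stable equilibrium is of one of these kinds. ∎

**PROPOSITION 5.** *Proof.* Let $x^*$ maximize the strictly convex function $\sum_{g,k}\sigma(aX_k^*)x_{gk}^2$ over allocations with occupation sizes $X^*$. It is an extreme point, so its pattern is a forest. The assumption on sizes makes this forest connected.

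Allocations on this tree are parametrized affinely by $X$ near $X^*$. Indifference within groups imposes $K-1$ equations. At $\lambda=0$ they say that the components of $\Pi^0(X)$ agree, and their derivative in $X$ is invertible by negative definiteness. The implicit function theorem gives solutions $x(\lambda)\to x^*$.

An empty cell $(g,k)$ closes a cycle in the tree. Let $y$ alternate between $1$ and $-1$ on that cycle, with $y_{gk}=1$. Then $y$ is a feasible direction at $x^*$, so strict convexity gives $\sum_{h,l}y_{hl}\sigma(aX_l^*)x^*_{hl}<0$. Terms that depend only on the occupation cancel around the cycle. Hence, at $x(\lambda)$,

$$\log\frac{\Pi_{gk}}{\bar\pi_g}=\sum_{h,l}y_{hl}\log\Pi_{hl}=\lambda\sum_{h,l}y_{hl}\sigma(aX_l^*)x_{hl}^*+o(\lambda)<0,$$

where $\bar\pi_g$ is the payoff in the occupied cells of $g$. So $x(\lambda)$ is an equilibrium in which empty cells are strictly worse.

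As $\lambda\to0$, the form $\sum_gR_g(v)$ converges to $V\cdot D\Pi^0(X^*)V$. The limit is negative definite, because $V=0$ implies $v=0$ on a tree. ∎

**PROPOSITION 6.** *Proof.* Write $W_k=\partial W/\partial L_k$. At a local maximum there are numbers $\nu_g$ with $W_k\ell_{gk}\le\nu_g$, and equality holds in occupied cells. Since $W$ is positive and homogeneous of degree one in $L$, some $W_k$ is positive. Hence all $\nu_g$, and then all $W_k$, are positive.

Suppose that the pattern has a cycle. Let $y$ alternate between $1$ and $-1$ on it, and put $v_{gk}=y_{gk}/\nu_g$. Row sums vanish, and $\dot L_k=\sum_gy_{gk}/W_k=0$. It suffices to show that $\ddot L_k>0$ in each occupation of the cycle, for then $W$ rises to second order along $v$.

Fix such an occupation and drop its index. We have

$$\ddot L=\sum_g\big(2v_gs'_g\dot z_g+x_gs_g''\dot z_g^2\big).\tag{8}$$

Call the two moving groups 1 and 2, with $x_1\le x_2$. The function $x\mapsto s(aX+\lambda x)+\lambda xs'(aX+\lambda x)$ has derivative in $(0,2\lambda s']$. By concavity of $s$,

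$$0\le\ell_2-\ell_1\le2\lambda s_1'(x_2-x_1).\tag{9}$$

After rescaling, $v_1=\ell_2$, $v_2=-\ell_1$ and $V=\ell_2-\ell_1$. Then $\lambda v_1\le\dot z_1\le bv_1$ and, by Lemma 2, $\lambda v_2\le\dot z_2\le0$. As $z_i\ge bx_i$, both groups satisfy $x_i|\dot z_i|\le z_i|v_i|$.

Let $Q<2$ bound $-zs''/s'$ at the occupied cells. In (8), the term of group 2 is nonnegative, and the term of group 1 is at least $(2-Q)\lambda s_1'\ell_2^2>0$. This settles the case $m=2$.

Every other group has $v_h=0$, $\dot z_h=aV$ and $z_h\ge aX$. Together these groups subtract at most $QaTV^2/X$. By concavity, $aT\le aXs'(aX)\le s_1$, so $aT\le\ell_1/2$. Using (9) and $\ell_1V\le\ell_2^2/4$,

$$\frac{QaTV^2}{X}\le Q\lambda s_1'\,\ell_1V\,\frac{x_2-x_1}{X}<\frac Q4\lambda s_1'\ell_2^2 .$$

For $Q=8/5$ we have $Q/4=2-Q$. Hence $\ddot L>0$. ∎

## References

Bénabou, R. (1993). Workings of a city: Location, education, and production. *Quarterly Journal of Economics* 108.

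Bolte, L., N. Immorlica and M. O. Jackson (2020). The role of referrals in immobility, inequality, and inefficiency in labor markets. arXiv:2012.15753.

Buhai, I. S. and M. J. van der Leij (2023). A social network analysis of occupational segregation. *Journal of Economic Dynamics and Control* 147, 104593. arXiv:2004.09293.

Chen, H., M. Dong, M. Henry and I. Sidorov (2020). Occupational segregation in a Roy model with composition preferences. arXiv:2012.04485.

Fiedler, M. and V. Pták (1962). On matrices with non-positive off-diagonal elements and positive principal minors. *Czechoslovak Mathematical Journal* 12.

Granovetter, M. (1995). *Getting a Job*, 2nd ed. University of Chicago Press.

Levin, S. A. (1970). Community equilibria and stability, and an extension of the competitive exclusion principle. *American Naturalist* 104.

Lovász, L. and Y. Yemini (1982). On generic rigidity in the plane. *SIAM Journal on Algebraic and Discrete Methods* 3.

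Mailath, G. J., L. Samuelson and A. Shaked (2000). Endogenous inequality in integrated labor markets with two-sided search. *American Economic Review* 90.

McPherson, M., L. Smith-Lovin and J. M. Cook (2001). Birds of a feather: Homophily in social networks. *Annual Review of Sociology* 27.

Okafor, C. O. (2020). Seeing through color blindness: Social networks as a mechanism for discrimination. arXiv:2006.15988.

Padavic, I. and B. Reskin (2002). *Women and Men at Work*, 2nd ed. Pine Forge Press.

Taylor, P. D. (1979). Evolutionarily stable strategies with two types of player. *Journal of Applied Probability* 16.

Volpe, O. (2026). Discrete choice with generalized social interactions. arXiv:2610.27324.

Whiteley, W. (1989). A matroid on hypergraphs, with applications in scene analysis and geometry. *Discrete & Computational Geometry* 4.
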